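\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sol}{Sol}

\title{Lower bounds on monotone dynamic programming for approximating the Traveling Salesperson Problem on graphs of bounded path-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kluk and Nederlof showed that tropical circuits which solve the Traveling Salesperson Problem exactly on graphs of pathwidth $k$ need $2^{\Omega(k\log\log k)}$ gates. A recent theorem of Zhang raises their bound to $2^{\Omega(k\log k)}$. They also asked whether their bounds extend to more expressive circuits.

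We show that the bound $2^{\Omega(k\log k)}$ holds for \emph{arbitrary monotone gates} and \emph{every approximation factor}. For every large $k$ there is a graph of pathwidth at most $k$ with $k^{O(1)}$ vertices on which every monotone real circuit that approximates the optimal tour within any finite factor has $2^{\Omega(k\log k)}$ gates. The same holds for deciding whether a spanning subgraph is Hamiltonian. The bound is optimal up to the constant in the exponent, whereas non-monotone algorithms solve these problems in time $2^{O(k)}$.
\end{abstract}

\section{Introduction}

Lower bounds in a restricted model of computation tell us which features of a fast algorithm are indispensable, and the weaker the restriction, the more they say. We take this view of the Traveling Salesperson Problem (TSP) on $N$-vertex graphs of pathwidth $k$. The textbook dynamic program has a table entry for each way in which a partial tour can pair up the vertices of a bag, and it takes $2^{O(k\log k)}N$ steps. Algorithms based on counting modulo two or on Gaussian elimination take only $2^{O(k)}N^{O(1)}$ steps for Hamiltonicity~\cite{CNP} and for TSP~\cite{BCKN}. We show that no monotone computation matches them, however poor an approximation it is allowed to return.

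\paragraph{Tropical and monotone circuits.}
A tropical circuit has gates $\min$ and $+$, and models pure dynamic programming~\cite{Jukna}. Lower bounds in this model can disappear when the model is relaxed slightly. Minimum spanning trees need tropical circuits of size $2^{\Omega(\sqrt N)}$, but $O(N^3)$ gates suffice once $\max$ is available too~\cite{JSsort}. Exactness matters as well. The lightest directed spanning tree is approximated within a factor $N$ by the sum of the distances from the best root, which has a tropical circuit of polynomial size.

We allow both relaxations at once. In a \emph{monotone real circuit}~\cite{Pudlak}, each gate computes an arbitrary nondecreasing function of two real arguments. This covers $\min$, $\max$, $+$, constants, thresholds, rounding, and multiplication by positive scalars as in~\cite{HS}. It also covers monotone Boolean circuits, whose connection with approximating tropical circuits is due to Jukna and Seiwert~\cite{JSapprox}.

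\paragraph{Problems parameterized by pathwidth.}
Write $DTSP_G$ for the minimum weight of a Hamiltonian cycle in a directed graph $G$, as a function of the arc weights, and $TSP_G$ for its undirected counterpart. Kluk and Nederlof~\cite{KN} constructed graphs of pathwidth at most $k$ with $k^{O(1)}$ vertices on which tropical circuits computing these functions have $2^{\Omega(k\log\log k)}$ gates. They reduced the question to the nondeterministic communication complexity of the matching compatibility matrix, and applied a bound of Raz and Spieker~\cite{RS}. Zhang~\cite{Zhang} has since determined that complexity, which improves the bound of~\cite{KN} to $2^{\Omega(k\log k)}$.

The reduction in~\cite{KN} uses the fact that an exact tropical circuit produces precisely the monomials of the TSP polynomial. An approximating circuit may count an edge many times, and a circuit with other gates produces no polynomial at all. Kluk and Nederlof end their paper by asking for an extension to more expressive circuits. We know of no earlier bound of the form $2^{\omega(k)}$ on graphs with $k^{O(1)}$ vertices for either relaxation.

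\paragraph{Our results.}
A circuit $f$ \emph{approximates} a function $F$ within a factor $r$ if $F\le f\le rF$ for all positive integer weights.

\begin{theorem}\label{thm:dtsp}
For every sufficiently large $k$ there is a directed graph $G$ of pathwidth at most $k$ with $k^{O(1)}$ vertices such that, for every $r\ge1$, every monotone real circuit approximating $DTSP_G$ within a factor $r$ has $2^{\Omega(k\log k)}$ gates. The implied constants do not depend on $r$.
\end{theorem}

\begin{theorem}\label{thm:tsp}
The same statement holds for undirected graphs and $TSP_G$.
\end{theorem}

Both follow from a bound for the decision problem. Let $HAM_G$ be the Boolean function which takes a subset of $E(G)$ and tells whether it contains a Hamiltonian cycle of $G$.

\begin{theorem}\label{thm:ham}
For every sufficiently large $k$ there is a graph $G$ of pathwidth at most $k$ with $k^{O(1)}$ vertices such that every monotone real circuit computing $HAM_G$ has $2^{\Omega(k\log k)}$ gates. The graph may be chosen directed or undirected.
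\end{theorem}

The textbook dynamic program shows that all three bounds are optimal up to the constant in the exponent. The third connectivity problem treated in~\cite{KN} is the directed spanning tree problem. It has no such theorem, because of the approximation described above.

We view a circuit as a procedure by which two players find a violated constraint, in the manner of Karchmer and Wigderson~\cite{KW}. Our constraints say that a unit of flow enters a long strip and never leaves it. The flow is carried by \emph{wires}. For each wire, Alice holds permutations $a,b$ whose product is a single cycle, and Bob holds a permutation $g$. The wire carries flow if $g=a$, and is empty if $bg$ is not a single cycle. Hamiltonicity enforces Alice's promise at a cost in pathwidth that is a logarithmic factor smaller than the length of her data.

The difficulty is that the hardness of a wire is one-sided. Zhang's theorem lets an adversary empty a wire unnoticed, but not fill it. Moreover, the players can use hashing to force many wires to be emptied together. The main new step is an adversary who copes with both problems, by keeping one row of unused wires for each dyadic scale around the violated constraint. A second step uses secret sharing to break the large constraints into small ones, which makes the graph polynomial in size.

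\paragraph{Organization.}
Section~\ref{sec:prel} contains the definitions. Section~\ref{sec:match} derives what we need about the matching compatibility matrix, and Section~\ref{sec:lift} proves a lifting lemma. Section~\ref{sec:flow} gives the lower bound for the flow constraints, and Section~\ref{sec:small} makes the constraints small. The theorems are proved in Section~\ref{sec:tsp}, and Section~\ref{sec:con} lists open questions.

\section{Preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$, and $\sym_m$ for the symmetric group on $[m]$. Logarithms are binary and $\max\emptyset=-\infty$. Densities and probabilities refer to uniform distributions.

\paragraph{Pathwidth.}
A graph has pathwidth at most $k$ if there is a sequence of vertex sets, called bags, each of size at most $k+1$, such that each edge lies within a bag and each vertex occupies a nonempty interval of bags. Directions of arcs are ignored.

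\subsection{Monotone circuits}

The sources of a monotone real circuit are variables or real constants. Every other node applies a function $\R^2\to\R$ that is nondecreasing in both arguments.

\begin{prop}\label{prop:approx}
A monotone real circuit of size $S$ that approximates $DTSP_G$ or $TSP_G$ within some factor $r$ yields one of size $S+|E(G)|+1$ that computes $HAM_G$.
\end{prop}

\begin{proof}
Give present edges weight $1$ and absent edges weight $\lfloor rN\rfloor+1$, where $N=|V(G)|$. The output is at most $rN$ exactly when the present edges contain a Hamiltonian cycle. Negate all constants and replace each gate $g(u,v)$ by the nondecreasing gate $-g(-u,-v)$. Feed the circuit with the negated weights, which are nondecreasing functions of the edge indicators, and test whether the output is at least $-rN$.
\end{proof}

Thus Theorem~\ref{thm:ham} implies Theorems~\ref{thm:dtsp} and~\ref{thm:tsp}.

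\subsection{Systems of constraints}

\begin{definition}
A \emph{system} $\Sigma$ consists of a set $\cX$ of bit strings of equal length (Alice's inputs), a finite set $\cY$ (Bob's inputs), and a list of \emph{constraints}. A constraint is a predicate of $y\in\cY$ and of a specified set of bits of $x\in\cX$, its \emph{scope}. Every pair $(x,y)$ must violate some constraint.

A bit is \emph{live} from the first to the last constraint whose scope contains it. The \emph{width} of $\Sigma$ is the largest number of bits that are live at one constraint.
\end{definition}

We measure systems by the triangle-dags of~\cite{HP,GGKS}.

\begin{definition}
A \emph{dag for $\Sigma$} is a rooted acyclic graph of out-degree at most two. Each node $v$ has functions $\alpha_v\colon\cX\to\R$ and $\beta_v\colon\cY\to\R$, and is \emph{active} at $(x,y)$ if $\alpha_v(x)<\beta_v(y)$. Each sink is labeled with a constraint. At every $(x,y)$, the root is active, each active non-sink has an active child, and the label of each active sink is violated. The least number of nodes of such a dag is $\size(\Sigma)$.
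\end{definition}

We number the nodes $1,\dots,S$ so that children precede their parents. A set of the form $\{(x,y):\alpha(x)<\beta(y)\}$ is a \emph{triangle}. Its intersection with a rectangle $X\times Y$ is again a triangle: make $\alpha$ very large outside $X$ and $\beta$ very small outside $Y$.

\section{Matching compatibility matrix}\label{sec:match}

Our one external input about connectivity is the following bound on all-ones rectangles. It is stated in~\cite{Zhang} as $\log(|A||B|)\le(2-\Omega(1))m\log m$.

\begin{lemma}[{\cite[Section 4]{Zhang}}]\label{lem:zhang}
There is a constant $c>0$ such that the following holds for all large $m$. If $A,B\subseteq\sym_m$ and $ba$ is an $m$-cycle for all $a\in A$, $b\in B$, then $|A||B|\le 2^{-cm\log m}(m!)^2$.
\end{lemma}

For the rest of the paper $m$ is sufficiently large, and
\[
 t=\lceil\log m\rceil,\qquad K=\lfloor cm^2\log m\rfloor,\qquad P=(\sym_m)^m .
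\]
Our graph will have pathwidth $O(K)$. Note that $t=\Theta(\log K)$. Let $\Lambda$ be the set of pairs $(a,b)\in P^2$ such that $b^ja^j$ is an $m$-cycle for every $j\in[m]$. Each component of a random element of $\Lambda$ is uniform in $P$. Applying Lemma~\ref{lem:zhang} to each of the $m$ projections gives
\begin{equation}\label{eq:rect}
 A\times B\subseteq\Lambda\quad\Longrightarrow\quad |A||B|\le 2^{-K}|P|^2 .
\end{equation}

We consider tuples $\omega=(a_e,b_e)_e$ and $\omega'=(a'_e,b'_e)_e$ of elements of $\Lambda$, whose indices $e$ we call \emph{wires}. The first lemma finds two tuples that are incompatible on many wires at once.

\begin{lemma}\label{lem:hit}
Let $|F|\le t^2$ and $\emptyset\ne Q\subseteq\Lambda^F$. Suppose that $\Pr_{\omega\in Q}[\omega_e=\lambda]\le 2^{K/4}/|\Lambda|$ for all $e\in F$ and $\lambda\in\Lambda$. Let $A,B\subseteq Q$ each contain at least half of $Q$. Then there are $\omega'\in A$ and $\omega\in B$ with $(a'_e,b_e)\notin\Lambda$ for all $e\in F$.
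\end{lemma}

\begin{proof}
A \emph{cut} is a triple $(j,U,V)$, where $j\in[m]$ and $U,V$ are nonempty proper subsets of $[m]$. There are at most $R=m4^m$ cuts. A first component $a$ respects the cut if $a^j(U)=V$, and a second component $b$ respects it if $b^j(V)=U$. Then $(a,b)\notin\Lambda$ if and only if $a$ and $b$ respect a common cut.

We treat the wires one by one, shrinking $A$ and $B$ by a factor of at most $2R$ each time. Throughout, both sets have density at least $\frac12(2R)^{-t^2}=2^{-o(K)}$ in $Q$.

Consider a wire $e$. Call a cut popular in $A$ if $a'_e$ respects it for at least a $1/(2R)$ fraction of all $\omega'\in A$. For at least half of $A$, the component $a'_e$ respects only popular cuts. A given value of $a'_e$ occurs in at most a $2^{K/4}/|P|$ fraction of $Q$. Hence the values that respect only popular cuts have density at least $2^{-K/4-o(K)}$ in $P$. The same holds for $B$ and $b_e$. By~\eqref{eq:rect}, some such pair of values lies outside $\Lambda$, so some cut is popular in both sets. Restrict $A$ and $B$ to the tuples that respect it on $e$.

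After the last wire, any $\omega'\in A$ and $\omega\in B$ will do.
\end{proof}

In a set that is merely dense, a wire may be determined by the others, so we cannot prescribe the set of wires to be changed. The next lemma says that we can prescribe it within some row, if we give up control of the later rows.

\begin{lemma}\label{lem:rows}
Let $E$ be a set of at most $t^2$ wires, partitioned into pairs called \emph{cells}, and let each cell belong to one of the \emph{rows} $1,\dots,t$. Let $T\subseteq[t]$ with $|T|\ge t/2$, and for each $j\in T$ let $E_j$ be a set of wires in row $j$. Let $Q\subseteq\Lambda^E$ have density at least $2^{-tK/24}$, and let $f\colon Q\to\R$.

Then there are $j\in T$, a union $C$ of cells in rows greater than $j$, and $\omega,\omega'\in Q$ with $f(\omega)\le f(\omega')$, such that $(a'_e,b_e)\notin\Lambda$ for $e\in E_j\cup C$ and $\omega_e=\omega'_e$ for all other $e$.
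\end{lemma}

\begin{proof}
For $F\subseteq E$, an \emph{$F$-fiber} is a subset of $\Lambda^E$ obtained by fixing all coordinates outside $F$. Let $2^{-D(F)}$ be the largest density of $Q$ in an $F$-fiber. By averaging, $D$ is nondecreasing under inclusion. Also $D(\emptyset)=0$ and $D(E)\le tK/24$.

Put $\Delta=K/12$. Let $R_j$ be the set of wires in rows at least $j$, and let
\[
 \Phi_j=\min\{D(C)+\Delta|R_j\setminus C| : C\subseteq R_j\text{ is a union of cells}\}.
\]
Intersecting a minimizer with $R_{j+1}$ shows that $\Phi_j\ge\Phi_{j+1}$. Since $\Phi_1\le tK/24$ and $\Phi_{t+1}=0$, some $j\in T$ has $\Phi_j\le\Phi_{j+1}+\Delta$. Let $C^*$ attain $\Phi_j$, and put $C=C^*\cap R_{j+1}$. For each union of cells $C'\subseteq C$,
\[
 D(C^*)+\Delta|R_j\setminus C^*|\le D(C')+\Delta|R_{j+1}\setminus C'|+\Delta .
\]
With $C'=C$, this shows that $C^*$ misses at most one wire of row $j$. Being a union of cells, it misses none. It follows that $D(C^*)\le D(C')+3\Delta$ whenever $C'$ omits at most one cell of $C$.

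Let $F=E_j\cup C\subseteq C^*$. For each $e\in F$, the set $F\setminus\{e\}$ contains such a $C'$. Therefore
\[
 D(F)-D(F\setminus\{e\})\le3\Delta=K/4 .
\]
Let $Q'$ be the part of $Q$ in a densest $F$-fiber. A given value of the coordinate $e\in F$ has probability at most $2^{D(F)-D(F\setminus\{e\})}/|\Lambda|\le 2^{K/4}/|\Lambda|$ in $Q'$. Apply Lemma~\ref{lem:hit} to $Q'$, where $A$ and $B$ consist of the tuples on which $f$ is at least, respectively at most, a fixed median of $f$ on $Q'$.
\end{proof}

\section{Lifting with tables}\label{sec:lift}

This section adapts the dag-like lifting method of Garg, G\"o\"os, Kamath and Sokolov~\cite{GGKS}, in its sunflower form~\cite{LMMPZ,RFJNP}. We need tables that have only limited independence, and whose entries may be much longer than the pointers into them. We therefore give a full proof.

A \emph{gadget} is a partial map $\val\colon\Xi\times\Gamma\to Z$ between finite sets, with the following property. For each $\zeta\in Z$ there is a map $\tau_\zeta\colon\Xi\to\Gamma$ such that
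\[
 \val(\xi,\tau_\zeta(\xi))=\zeta\quad\text{for all }\xi,
 \qquad
 \Pr_\xi[\tau_\zeta(\xi)=\gamma]\le |Z|/|\Gamma|\quad\text{for all }\gamma .
\]
Let $\cQ$ be a finite set of \emph{pointers}, and let $L\ge 2$ be even. Let $\cT$ be a finite multiset of \emph{tables} $\cQ\to\Gamma$, such that the values of a random table at any $L$ distinct pointers are uniform and independent. Put $\cX=(\cQ\times\Xi)^n$ and $\cY=\cT^n$, and write $x_i=(q_i,\xi_i)$.

A \emph{pattern} is a map $\rho\colon I\to Z$ with $I\subseteq[n]$. Its size is $|\rho|=|I|$, and it is \emph{total} if $I=[n]$. The pair $(x,y)$ \emph{realizes} $\rho$ if $\val(\xi_i,y_i(q_i))=\rho_i$ for all $i\in I$. We write $[x,\rho]$ for the set of all such $y$. This set depends on $x$ only through $x_I$.

\begin{lemma}\label{lem:lift}
Let $S,w\ge1$ be integers, and suppose that $\theta$ satisfies
\[
 \sqrt\theta\ge16n|Z|^2,\quad S\le\theta^{w/2},\quad |\cQ|\ge800nL\theta|Z|,\quad 2^L>(S+1)(1+|\cQ||\Xi||Z|)^n .
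\]
For all $\beta_1,\dots,\beta_S\colon\cY\to\R$ there are sets $\cY=H_0\supseteq H_1\supseteq\dots\supseteq H_S$ with the following property. Put
\[
 M_v(x,\rho)=\max\{\beta_v(y):y\in H_v\cap[x,\rho]\},
\]
and call $\rho$ \emph{$v$-stable at $x$} if $\max\{\beta_v(y):y\in H_{v-1}\cap[x,z]\}\ge M_v(x,\rho)$ for every total $z\supseteq\rho$. Then at least half of all $x\in\cX$ satisfy both of the following.
\begin{enumerate}
\item[(a)] $H_S\cap[x,z]\ne\emptyset$ for every total pattern $z$.
\item[(b)] For every $v\in[S]$ there is a decision tree on $Z^n$ of depth at most $w$ whose leaves, viewed as patterns, are all $v$-stable at $x$.
\end{enumerate}
If moreover $\sqrt\theta\ge16n|Z|^{w+1}$, then in (b) we may require that the tree for $v$ queries the same set $W_v$ on every branch.
\end{lemma}

We begin with a statement of robust-sunflower type. Related statements under limited independence appear in~\cite{Sheshadri,CFMSY}. Call a nonempty set $X\subseteq(\cQ\times\Xi)^J$ \emph{spread} if
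\[
 \Pr_{x\in X}[x_I=\chi]\le\Bigl(\frac{\theta}{|\cQ||\Xi|}\Bigr)^{|I|}\qquad\text{for all }I\subseteq J\text{ and all }\chi .
\]

\begin{claim}\label{clm:spread}
If $X$ is spread and $\pi\in Z^J$, then $\bigcup_{x\in X}[x,\pi]$ has density at least $1-2^{-L}$ in $\cY$.
\end{claim}

\begin{proof}
The \emph{demand} of $x$ in coordinate $i\in J$ is the pair $(q_i,\tau_{\pi_i}(\xi_i))$. We say that $y$ meets it if $y_i(q_i)=\tau_{\pi_i}(\xi_i)$. Let $A_x(y)=|\Gamma|^{|J|}$ if $y$ meets all demands of $x$, and $A_x(y)=0$ otherwise. Then $\mathbb E_yA_x=1$. The density of the complement of the union is at most
\begin{equation}\label{eq:moment}
 \mathbb E_y\bigl(\mathbb E_{x\in X}A_x-1\bigr)^L
 \le \mathbb E_{x^1,\dots,x^L\in X}\Bigl|\mathbb E_y\prod_{j=1}^L(A_{x^j}-1)\Bigr| .
\end{equation}
Say that two indices $j,j'$ \emph{collide} if $x^j$ and $x^{j'}$ have the same pointer in some coordinate. The inner expectation vanishes if some index collides with no other. Otherwise, at least $L/2$ indices collide with an earlier one, or at least $L/2$ collide with a later one. By symmetry we may consider only the first case, at the cost of a factor $2$.

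Let $r_j$ be the number of coordinates in which $x^j$ repeats the demand of an earlier $x^{j'}$. Expanding the product bounds the absolute value in~\eqref{eq:moment} by $2^L|\Gamma|^{r_1+\dots+r_L}$.

Put $\varepsilon=\theta L|Z|/|\cQ|\le1/(800n)$, and condition on $x^1,\dots,x^{j-1}$. By spreadness, $x^j$ repeats earlier demands on all of a given set $I$ with probability at most $(\varepsilon/|\Gamma|)^{|I|}$. Likewise, $j$ collides with an earlier index with probability at most $n\varepsilon$. Since $\sum_{\emptyset\ne I\subseteq J}\varepsilon^{|I|}\le2n\varepsilon$, the conditional expectations satisfy
\[
 \mathbb E\,|\Gamma|^{r_j}\le2,\qquad
 \mathbb E\bigl[|\Gamma|^{r_j}\mathbf 1[j\text{ collides with an earlier index}]\bigr]\le3n\varepsilon .
\]
There are at most $2^L$ ways to choose $L/2$ colliding indices. Hence~\eqref{eq:moment} is at most
\[
 2\cdot2^L\cdot2^L\cdot2^{L/2}(3n\varepsilon)^{L/2}=2(96n\varepsilon)^{L/2}\le2^{-L}.\qedhere
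\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Add a function $\beta_{S+1}=0$. For $v=1,\dots,S+1$, construct $H_v$ as follows. Start with $H^{n+1}=H_{v-1}$, and let $j$ run from $n$ down to $0$. For each set $[x,\rho]$ with $|\rho|=j$, mark the $\lfloor2^{-L}|\cY|\rfloor$ elements of $H^{j+1}\cap[x,\rho]$ with the largest values of $\beta_v$, or all of them if there are fewer. Delete the marked elements to obtain $H^j$. Finally put $H_v=H^0$. There are at most $(1+|\cQ||\Xi||Z|)^n$ sets $[x,\rho]$, so $H_{S+1}\ne\emptyset$.

Fix $v$, and put $\mu(x,\rho)=\max\{\beta_v(y):y\in H^{|\rho|}\cap[x,\rho]\}$. A \emph{drop} of $\rho$ at $x$ is a nonempty pattern $\pi$, with domain disjoint from that of $\rho$, such that
\[
 \mu(x,\rho\cup\pi)<\mu(x,\rho\cup\pi')\qquad\text{for all }\pi'\subsetneq\pi .
\]
If some extension of $\rho$ has a smaller value of $\mu$ than $\rho$, then a minimal such extension gives a drop. Hence a pattern without a drop is $v$-stable.

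Fix $\rho\in Z^I$, $\pi\in Z^J$ and $x_I$, where $I\cap J=\emptyset$. We show that
\begin{equation}\label{eq:drop}
 \Pr_{x_J}[\pi\text{ is a drop of }\rho\text{ at }x]\le\theta^{-|J|}.
\end{equation}
Suppose not. Choose $J'\subseteq J$ and a value of $x_{J'}$ so as to maximize $\theta^{-|J'|}$ times the conditional probability of this event. Comparison with $J'=\emptyset$ shows that $J'\ne J$. By maximality, the set $X$ of those $x_{J\setminus J'}$ for which the event then holds is spread.

Let $\rho'=\rho\cup\pi|_{J'}$. The value $\mu_0=\mu(x,\rho')$ is the same for all members of $X$, and it is finite by the definition of a drop. An element attaining it survived the marking. So more than $2^{-L}|\cY|$ elements of $H^{|\rho'|+1}\cap[x,\rho']$ have $\beta_v\ge\mu_0$. By Claim~\ref{clm:spread}, one of them realizes $\pi|_{J\setminus J'}$ with some member of $X$. As $H^{|\rho'|+1}\subseteq H^{|\rho\cup\pi|}$, that member has $\mu(x,\rho\cup\pi)\ge\mu_0$. This contradiction proves~\eqref{eq:drop}.

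Now grow a decision tree for $x$. Whenever the pattern at a leaf has a drop, query the whole domain of that drop. Suppose that the depth exceeds $w$. Then there are disjoint nonempty sets $J_1,\dots,J_s$ of total size $j>w$, and patterns $\pi_i$ on $J_i$ and $\rho_i$ on $J_1\cup\dots\cup J_{i-1}$, such that $\pi_i$ is a drop of $\rho_i$ for every $i$.

Expose $x_{J_1},x_{J_2},\dots$ in turn. By~\eqref{eq:drop}, a given sequence of this kind occurs with probability at most $\theta^{-j}$. The patterns $\rho_i$ are nested, so there are at most $(2n|Z|^2)^j$ sequences. The depth therefore exceeds $w$ with probability at most
\[
 \sum_{j>w}(8\sqrt\theta)^{-j}\le\theta^{-w/2}/7 .
\]
Thus (b) fails with probability at most $1/7$. The same estimate for $v=S+1$ and depth $0$ shows that the empty pattern is $(S+1)$-stable, except with probability at most $1/7$. Since $H_{S+1}\ne\emptyset$, this gives (a).

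For the last assertion, grow a set $W_v$ instead, starting from the empty set. While $|W_v|\le w$ and some pattern on $W_v$ has a drop, add the domain of that drop. The patterns $\rho_i$ need no longer be nested, but each has size at most $w$. So there are at most $(2n|Z|^{w+1})^j$ sequences, and the same estimate applies.
\end{proof}

\section{The flow system}\label{sec:flow}

Let $n=2^t$. The system $\Sigma_0$ has $n$ \emph{columns} and $t$ \emph{rows}. The \emph{cell} in column $i$ and row $j$ has number $p=(i-1)t+j$. It has two wires, $(p,+)$ and $(p,-)$, and one \emph{counter}.

\paragraph{Inputs.}
We use the setting of Section~\ref{sec:lift} with
\[
 \cQ=\{0,\dots,2^{2K}-1\},\qquad \Xi=\Lambda^{2t},\qquad \Gamma=P^{2t}\times\Z_{2t+2}^{\,t},\qquad L=2m^4 .
\]
So Alice holds a pointer $q_i$ for each column and a pair $(a_e,b_e)\in\Lambda$ for each wire. Her permutations are written as lists of values in binary. Bob's entry $y_i(q_i)$ gives an element $g_e\in P$ for each wire of column $i$, and a counter $c_p$ for each of its cells. We read the counters as integers in $\{-t,\dots,t+1\}$.

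A table is a product in the group $\Gamma$,
\begin{equation}\label{eq:table}
 q\longmapsto\prod_{\wp}\eta_\wp(q\bmod\wp),
\end{equation}
where $\wp$ runs through the first $2KL$ primes in increasing order. The multiset $\cT$ has one member for each choice of the maps $\eta_\wp\colon\Z_\wp\to\Gamma$. A nonzero difference of two pointers has fewer than $2K$ prime divisors. Hence each of any $L$ distinct pointers differs from all the others modulo some $\wp$. Its value is then uniform given the other values, as required.

\paragraph{Constraints.}
For a wire $e$ put
\[
 \underline u_e=\mathbf 1[g_e=a_e],\qquad \overline u_e=\mathbf 1[(g_e,b_e)\in\Lambda].
\]
Since $(a_e,b_e)\in\Lambda$, we have $\underline u_e\le\overline u_e$. For a cell $p$ put
\[
 \underline\nu_p=\underline u_{p,+}-\overline u_{p,-},\qquad \overline\nu_p=\overline u_{p,+}-\underline u_{p,-},
\]
so that $\underline\nu_p\le\overline\nu_p$. Both are $0$ for $p\notin[nt]$. Put $c_0=1$, and $c_p=0$ for $p>nt$. For $p=1,\dots,(n+1)t$, constraint $p$ is
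\begin{equation}\label{eq:flow}
 c_p+\underline\nu_p\ \ge\ c_{p-1}+\overline\nu_{p-t}.
\end{equation}
These inequalities together imply $0\ge1$, so one of them is always violated.

The pointer of a column is read by at most $2t$ consecutive constraints. For a wire $e$ of cell $p$, one of $a_e,b_e$ is read only by constraint $p$, and the other only by constraint $p+t$. Thus at most two pointers and four elements of $P$ are live at a time, and $\Sigma_0$ has width $O(K)$.

\begin{lemma}\label{lem:flow}
$\size(\Sigma_0)>2^{tK/25}$.
\end{lemma}

We prove the lemma in two steps. First we fix a typical input for Alice. Then we follow the dag downwards, moving the violated constraint as we go.

\subsection{Choosing Alice's input}

If $\underline u_e=\overline u_e$, we call this number the \emph{value} $u_e$ of the wire. Let $Z=\{0,1\}^{2t}\times\{-t,\dots,t+1\}^t$. Let $\val$ return the wire values and counters of a column, provided that all its wires have values. This is a gadget. Indeed, let $\tau_\zeta$ set the prescribed counters, and set $g_e=a_e$ for value $1$ and $g_e=b_e^{-1}$ for value $0$. Then $\tau_\zeta(\xi)$ is uniform on a set of size $|\Gamma|/(2t+2)^t$.

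Suppose that $\Sigma_0$ has a dag with $S\le2^{tK/25}$ nodes. Put $w=\lfloor t/8\rfloor$ and $\theta=2^K$. We have $n\le2m$, $\log|Z|=O(t\log t)$ and $\log|\Xi|=O(tK)$. Hence all hypotheses of Lemma~\ref{lem:lift} hold, including the additional one. We apply it to the functions $\beta_v$ of the dag.

A cell is \emph{full} in a pattern if both its wires have value $1$. A \emph{request} consists of a node $v$, a pattern $\rho$ of size at most $w$, a set $T$ of at least $t/2$ rows, and for each $j\in T$ a set $E_j$ of wires in full cells of $\rho$ in row $j$. The request is \emph{granted} at $x$ if there are $j\in T$ and a union $C$ of full cells in rows greater than $j$ such that
\[
 M_v(x,\rho')\ge M_v(x,\rho),
\]
where $\rho'$ arises from $\rho$ by giving all wires in $E_j\cup C$ the value $0$.

\begin{claim}
For each request, the set of those $x$ at which it is not granted has density less than $2^{-tK/24}$.
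\end{claim}

\begin{proof}
Suppose not. Let $E$ be the set of wires in the full cells of $\rho$, so $|E|\le2tw\le t^2$. By averaging, we can fix all of $x$ except its pairs on $E$ so that the inputs at which the request is not granted form a set $Q\subseteq\Lambda^E$ of density at least $2^{-tK/24}$. On $Q$ the function $f(x)=M_v(x,\rho)$ is finite, as otherwise the request would be granted. Lemma~\ref{lem:rows} gives $j$, $C$ and inputs $x,x'\in Q$ with $f(x)\le f(x')$.

Let $y$ attain $M_v(x',\rho)$. For $e\in E_j\cup C$ we have $g_e=a'_e$, so $(g_e,b_e)\notin\Lambda$ and $e$ has value $0$ at $(x,y)$. Everywhere else $x$ and $x'$ agree. So $(x,y)$ realizes $\rho'$, and $M_v(x,\rho')\ge f(x')\ge f(x)$. The request is granted at $x$, a contradiction.
\end{proof}

There are at most $S\cdot2^{O(t^2\log t)}=o(2^{tK/24})$ requests. We can therefore fix an input $x$ at which all requests are granted and the conclusions of Lemma~\ref{lem:lift} hold. In particular, each node $v$ has a set $W_v$ of at most $w$ columns, all patterns on which are $v$-stable.

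\subsection{Moving the violated constraint}

For a total pattern put $\nu_p=u_{p,+}-u_{p,-}$, with $\nu_p=0$ for $p\notin[nt]$, and
\[
 \phi_p=c_p+\nu_p+\nu_{p-1}+\dots+\nu_{p-t+1}\qquad(0\le p\le(n+1)t).
\]
At a pair that realizes this pattern, constraint $p$ says precisely that $\phi_p\ge\phi_{p-1}$.

For a column $s$, let $[n]=J_0(s)\supset J_1(s)\supset\dots\supset J_t(s)=\{s\}$ be the intervals obtained by repeatedly taking the half that contains $s$. A total pattern is \emph{critical with hole $s$} if
\begin{enumerate}
\item[(C1)] $\phi_p=1$ for $p\le(s-1)t$, and $\phi_p=0$ for all larger $p$;
\item[(C2)] for every $j\in[t]$, the cells of row $j$ in the columns of $J_j(s)$ are full.
\end{enumerate}
A pair that realizes such a pattern violates constraint $(s-1)t+1$ and no other. For each $s$ there is a critical pattern with hole $s$: make all cells full and define the counters by (C1).

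\begin{claim}\label{clm:move}
Let $v$ be a node, let $z$ be critical with hole $s\notin W_v$, and let $U$ be a set of at most $2w$ columns. Then there is a critical pattern $z'$ with hole $s'\notin U\cup\{s\}$ such that $M_v(x,z'|_{W_v})\ge M_v(x,z|_{W_v})$.
\end{claim}

\begin{proof}
Write $J_j=J_j(s)$ and $J'_j=J_{j-1}\setminus J_j$. Let $T$ be the set of those $j$ for which $J'_j$ avoids
\[
 U\cup W_v\cup\{i-1:i\in W_v\}.
\]
The intervals $J'_j$ are disjoint, so $|T|\ge t-4w\ge t/2$.

For $j\in T$ pick any $s_j\in J'_j$, and let $I_j=\{i:\min(s,s_j)\le i<\max(s,s_j)\}\subseteq J_{j-1}$. Let $E^*_j$ contain one wire from each cell of row $j$ in the columns of $I_j\cap J_j$: the wire with sign $-$ if $s<s_j$, and the wire with sign $+$ if $s>s_j$. These cells are full by (C2). Let $E_j$ be the part of $E^*_j$ in the columns of $W_v$.

With $\rho=z|_{W_v}$, this is a request. It is granted, with some $j$, $C$ and $\rho'$. Put $s'=s_j$, and obtain $z'$ from $z$ as follows.
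\begin{itemize}
\item Give all wires in $E^*_j\cup C$ the value $0$.
\item Make all cells in the columns of $J'_j$ full.
\item Choose $c_1,\dots,c_{nt}$ so that (C1) holds for $p\le nt$, with hole $s'$.
\end{itemize}
The new counters lie in $\{-t,\dots,t+1\}$. Since $n\notin I_j$, the values $\nu_p$ in the last column are either all unchanged or all zero. So (C1) also holds for $p>nt$.

Next we check (C2). In a row $h<j$, no wire was set to $0$, and $J_h(s')=J_h(s)$. For $h\ge j$ we have $J_h(s')\subseteq J'_j$, where all cells are full. Hence $z'$ is critical.

It remains to show that $z'|_{W_v}=\rho'$. The wire values agree by construction, so we must show that the counter of a cell $p$ in a column $i\in W_v$ has not changed. The sum $\nu_p+\dots+\nu_{p-t+1}$ has one term from each row, and each term comes from column $i-1$ or $i$. Neither column is in $J'_j$, and $i\notin\{s,s'\}$. Emptying a full cell does not change its $\nu$, so only $E^*_j$ affects the sum.

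If $i$ is not between $s$ and $s'$, then neither column is in $I_j$, and both the sum and $\phi_p$ are unchanged. Otherwise both columns are in $I_j\cap J_j$. If $s<i<s'$, the sum and $\phi_p$ both increase by $1$. If $s'<i<s$, both decrease by $1$. In each case $c_p$ is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Call a node $v$ \emph{alive} if some critical pattern $z$ with hole outside $W_v$ satisfies $M_v(x,z|_{W_v})>\alpha_v(x)$. The root is always active, so it is alive by Lemma~\ref{lem:lift}(a).

Let $v$ be alive, with pattern $z$. Apply Claim~\ref{clm:move}, taking for $U$ the union of the sets $W_{v'}$ over the children $v'$ of $v$. By stability, there is $y\in H_{v-1}\cap[x,z']$ such that $v$ is active at $(x,y)$. If $v$ is not a sink, then some child $v'$ is active at $(x,y)$. As $y\in H_{v-1}\subseteq H_{v'}$, the pattern $z'$ shows that $v'$ is alive.

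So some sink is alive. By stability, it is active at a pair realizing $z$ and also at a pair realizing $z'$. The holes differ, so no constraint is violated by both pairs. This is a contradiction.
\end{proof}

\section{Small constraints}\label{sec:small}

Our graph will have an arc for each assignment to each scope. To get $K^{O(1)}$ vertices, we must reduce the scopes to $O(\log K)$ bits. We do so by checking the evaluation of each constraint step by step. The intermediate results have to be hidden from the dag, for which we borrow the notion of security against probing from Ishai, Sahai and Wagner~\cite{ISW}.

Call a system \emph{narrow} if it has $K^{O(1)}$ constraints, width $O(K)$, and $\log|\cY|=K^{O(1)}$. The system $\Sigma_0$ is narrow. Put $d=\lceil K/\log K\rceil$.

\subsection{Private encodings}

\begin{definition}
An \emph{encoding} of a narrow system gives each constraint $C$ its own set of $K^{O(1)}$ \emph{auxiliary variables}, over a common alphabet $Z$ of size $K^{O(1)}$, and a list of $K^{O(1)}$ \emph{checks}. A check is a predicate of $y$, of some bits in the scope of $C$, and of some auxiliary variables of $C$. Each auxiliary variable is \emph{attached} to at most one bit in the scope of $C$. Let $\Sol_C(x,y)$ be the set of assignments that pass all checks of $C$. We require the following.
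\begin{enumerate}
\item[(E1)] $\Sol_C(x,y)\ne\emptyset$ if and only if $C(x,y)$ holds.
\item[(E2)] Let $I$ be a set of at most $d$ auxiliary variables of $C$. If $C(x,y)$ and $C(x',y)$ hold, and $x,x'$ agree on the bits attached to $I$, then $\Sol_C(x,y)$ and $\Sol_C(x',y)$ have the same projection onto $I$.
\end{enumerate}
\end{definition}

Given an encoding of $\Sigma$, we define the \emph{encoded system} $\Sigma'$. In this section, $n$ denotes the total number of auxiliary variables. Put $\theta=(16Kn|Z|^2)^2$ and $L=2nK^2$. Let $|\cQ|$ be the least power of two that is at least $800nL\theta|Z|$, so that a pointer has $O(\log K)$ bits.

Alice holds $x$ and a pointer $q_i\in\cQ$ for each auxiliary variable. Bob holds $y$ and an arbitrary table $\eta_i\colon\cQ\to Z$ for each auxiliary variable. The constraints of $\Sigma'$ are the checks, with the $i$-th auxiliary variable replaced by $\eta_i(q_i)$. They are grouped by the constraints of $\Sigma$, in the original order. By (E1), some check always fails.

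\begin{lemma}\label{lem:encode}
If $S=\size(\Sigma')\le2^{K^2}$, then $\size(\Sigma)\le(KS)^{O(1)}$.
\end{lemma}

\begin{proof}
Take a dag for $\Sigma'$ with $S$ nodes, and put $w=1+\lfloor\log S/\log K\rfloor$. We use the gadget with $|\Xi|=1$, $\Gamma=Z$ and $\val(\xi,\gamma)=\gamma$. For each $y$, apply Lemma~\ref{lem:lift} to the functions $\eta\mapsto\beta_v(y,\eta)$, and write $M^y_v(q,\rho)$ for the resulting maxima. At least half of the tuples $q\in\cQ^n$ satisfy (a) and (b). Call them \emph{good for $y$}, and fix their decision trees $T^{y,q}_v$. A greedy choice gives a list of at most $1+\log|\cY|$ tuples that contains a good one for every $y$.

\emph{Admissible patterns.} For a pattern $\rho$, let $\rho_C$ be its part on the variables of $C$. Let $B_C(\rho)$ be the set of bits attached to the domain of $\rho_C$ if $|\rho_C|\le d$, and the whole scope of $C$ otherwise. Scopes have $O(K)=O(d\log K)$ bits, so $B(\rho)=\bigcup_CB_C(\rho)$ has $O(|\rho|\log K)$ bits.

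Call $\rho$ \emph{admissible} for $(x,y)$ if for each $C$ with $\rho_C$ nonempty there is $x'\in\cX$ which agrees with $x$ on $B_C(\rho)$, and for which $\rho_C$ extends to a member of $\Sol_C(x',y)$. Admissibility depends only on $y$ and the bits of $x$ in $B(\rho)$, and it is inherited by restrictions of $\rho$. Moreover,
\begin{equation}\label{eq:adm}
 \text{if $\rho$ is admissible and $C(x,y)$ holds, then $\rho_C$ extends to a member of }\Sol_C(x,y).
\end{equation}
For $|\rho_C|\le d$ this follows from (E1) and (E2). Otherwise it holds because $x'$ and $x$ agree on the whole scope.

\emph{Following a tree.} Suppose that both players know a tuple $q$ that is good for $y$, an admissible pattern $\pi$ of size at most $2w$, and the bits of $x$ in $B(\pi)$. They can follow a tree $T^{y,q}_v$ as follows. Bob names the next queried variable that is not yet in $\pi$. Alice sends the bits which this variable adds to $B(\pi)$. Bob announces a value that keeps $\pi$ admissible, and they extend $\pi$.

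If there is no such value, then by~\eqref{eq:adm} the constraint that owns the variable is violated, and they stop. Otherwise $\pi$ eventually contains a leaf of the tree, which Bob names. They exchange $O(w\log K)$ bits in all.

\emph{The new dag.} A \emph{state} is a tuple $(q,v,\rho,\chi)$, where $q$ is in the list, $v$ is a node, $|\rho|\le w$, and $\chi$ is an assignment to $B(\rho)$. It is active at $(x,y)$ if $x$ agrees with $\chi$, the tuple $q$ is good for $y$, the pattern $\rho$ is an admissible leaf of $T^{y,q}_v$, and
\[
 \alpha_v(x,q)<M^y_v(q,\rho).
\]
Given $\chi$, admissibility is a condition on $y$ alone. So these pairs form a triangle. By stability, if the state is active, then for each total $z\supseteq\rho$ there is $\eta\in H^y_{v-1}\cap[q,z]$ at which $v$ is active.

Let $v$ be a sink, labeled with a check of $C$. If the state is active, then no extension of $\rho$ passes that check. So $C$ is violated, by~\eqref{eq:adm}. We make the state a sink with label $C$.

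Let $v$ have children $v',v''$, possibly equal. Starting from $\rho$, the players follow the trees of $v'$ and $v''$. They find a violated constraint, or an admissible $\pi\supseteq\rho$ that contains leaves $\rho',\rho''$ of the two trees. In the second case, extend $\pi$ to a total pattern and take $\eta$ as above. One of $v',v''$ is active at $\eta$, and $\eta\in H^y_{v'}\cap H^y_{v''}$. So one of the two states given by $(v',\rho')$ and $(v'',\rho'')$ is active. Both states are determined by the original state and the transcript.

Attach this communication tree below the original state. A node of the tree is active on the intersection of the triangle of the state with the rectangle of its partial transcript. Each leaf is a sink labeled with the violated constraint, or has the two new states as its children.

At the root, Bob names a good $q$ from the list, and the players follow the tree of the old root from the empty pattern. They find a violated constraint or reach a state, which is active by Lemma~\ref{lem:lift}(a). The new dag has $(1+\log|\cY|)\,S\,K^{O(w)}=(KS)^{O(1)}$ nodes.
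\end{proof}

\subsection{Two encodings}

\paragraph{Sharing the states of a computation.}
For fixed $y$, each constraint~\eqref{eq:flow} can be evaluated in time $K^{O(1)}$ with $O(\log K)$ bits of memory, given read-only access to its scope. Indeed, residues of a pointer are computed by scanning its bits. Running through the product~\eqref{eq:table} then gives a counter, or the image of one point under one of Bob's permutations. Equality of permutations is tested point by point. Whether a product is an $m$-cycle is tested by following the orbit of one point.

By scanning the scope cyclically, we make the order of reading independent of $x$ and $y$. So there are $\ell=K^{O(1)}$, a state set $Z=\mathbb F_2^{O(\log K)}$, positions $i_1,\dots,i_\ell$ in the scope, and maps $\delta_l$, such that the constraint holds if and only if the equations
\[
 s_0=0,\qquad s_l=\delta_l(s_{l-1},x_{i_l},y)\quad(l\in[\ell]),\qquad s_\ell=0
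\]
have a solution. Here $x_{i_l}$ denotes a single bit. Replace each $s_l$ by a sum $z_{l,0}+\dots+z_{l,d}$ of auxiliary variables, and take these equations as the checks, in this order.

Then (E1) holds. So does (E2), with no attached bits, because any $d$ auxiliary variables can be set arbitrarily. Let $\Sigma_1$ be the encoded system. At most $2(d+1)$ new pointers are live at a time, so $\Sigma_1$ is narrow.

\paragraph{Randomizing a group program.}
Fix Bob's input in $\Sigma_1$. Each constraint is then a function of $O(\log K)$ bits. Each of these is an input bit, or a parity of $d+1$ functions of $O(\log K)$ input bits. So the constraint has a Boolean circuit of fan-in two and depth $O(\log K)$.

Barrington's theorem~\cite{Barrington} turns a circuit of depth $D$ into a sequence of $2^{O(D)}$ elements $\sigma_l\in\sym_5$, each depending on one input bit, whose product is the identity exactly when the circuit accepts. By inserting identity elements, we may assume that the length $\ell=K^{O(1)}$ and the bit read by each $\sigma_l$ do not depend on Bob's input. We hide the partial products in $d+1$ layers, in the spirit of Kilian's randomization~\cite{Kilian}.

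The auxiliary variables take values in $\sym_5$. For $l\in\Z_\ell$, they are $g_{l,j}$ with $j\in[d+1]$, and $h_{l,j}$ with $j\in[d]$. Attach $h_{l,j}$ to the bit read by $\sigma_l$. Put $h_{l,0}=\sigma_l$ and $h_{l,d+1}=1$. The checks, in lexicographic order of $(l,j)\in[\ell]\times[d+1]$, are
\[
 h_{l,j}=g_{l-1,j}^{-1}\,h_{l,j-1}\,g_{l,j}.
\]
They imply that the products $h_{1,j}\cdots h_{\ell,j}$ are all conjugate, and hence that $\sigma_1\cdots\sigma_\ell=1$.

Conversely, suppose that $\sigma_1\cdots\sigma_\ell=1$. Then $p_l=\sigma_1\cdots\sigma_l$ is well defined for $l\in\Z_\ell$. The solutions are exactly the assignments
\[
 g_{l,j}=\psi_{l,j-1}^{-1}\psi_{l,j},\qquad h_{l,j}=\psi_{l-1,j}^{-1}\psi_{l,j},
\]
where $\psi_{l,0}=p_l$ and $\psi_{l,d+1}$ does not depend on $l$. Indeed, such assignments pass the checks, and any solution has this form with $\psi_{l,j}=p_lg_{l,1}\cdots g_{l,j}$. This proves (E1).

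For (E2), let $I$, $x$ and $x'$ be as in the definition, and let primes refer to $x'$. Since $|I|\le d$, there is $r\in[d+1]$ such that $I$ contains no variable $g_{l,r}$. Given $\psi$ for $x$, put
\[
 \psi'_{l,j}=p'_lp_l^{-1}\psi_{l,j}\quad(j<r),\qquad \psi'_{l,j}=\psi_{l,j}\quad(j\ge r).
\]
This defines a solution for $x'$, in which $g_{l,j}$ is unchanged for $j\ne r$. If $h_{l,j}\in I$, then $\sigma'_l=\sigma_l$. Hence $p'_lp_l^{-1}=p'_{l-1}p_{l-1}^{-1}$, and $h_{l,j}$ is unchanged as well. By symmetry, (E2) follows.

Let $\Sigma_2$ be the encoded system. Each of its constraints reads at most four new pointers and one old bit. Only $O(d)$ new pointers are live at a time, namely some of those with first index $0$, $l-1$ or $l$. Lemma~\ref{lem:flow} and two applications of Lemma~\ref{lem:encode} give the following.

\begin{lemma}\label{lem:final}
The system $\Sigma_2$ is narrow, its scopes have $O(\log K)$ bits, and $\size(\Sigma_2)=2^{\Omega(K\log K)}$.
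\end{lemma}

We also record the shape of $\Sigma_2$. Alice's input consists of a pair $(a_e,b_e)\in\Lambda$ for each wire, and of unrestricted pointer bits. The constraints form consecutive \emph{blocks}, one for each constraint of $\Sigma_0$. For a wire $e$ of cell $p$, one of $a_e,b_e$ is read only in block $p$, and the other only in block $p+t$.

\section{Traveling salesperson problem}\label{sec:tsp}

\subsection{Directed graphs}

\begin{lemma}\label{lem:graph}
There is a directed graph $G$ of pathwidth $O(K)$ with $K^{O(1)}$ vertices, which has a distinct arc $e_{C,\chi}$ for each constraint $C$ of $\Sigma_2$ and each assignment $\chi$ to its scope, with the following property. Say that a Hamiltonian cycle \emph{represents} $x\in\cX$ if it uses $e_{C,\chi}$ exactly when $x$ agrees with $\chi$. Then every $x\in\cX$ is represented by a Hamiltonian cycle, and every Hamiltonian cycle represents some $x\in\cX$.
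\end{lemma}

\begin{proof}
We arrange \emph{components} in a cycle, with an arc from the exit of each to the entry of the next. A Hamiltonian cycle then consists of a Hamiltonian path from entry to exit in each component. There are two kinds of components.
\begin{itemize}
\item A \emph{choice} consists of an entry, an exit, and parallel arcs between them. Exactly one of these arcs is used.
\item A \emph{link} is the complete bipartite digraph on $u_1,\dots,u_m$ and $v_1,\dots,v_m$, with $u_1$ split into an entry, which keeps the outgoing arcs, and an exit, which keeps the incoming arcs. Read the arc $u_iv_{i'}$ as $a(i)=i'$, and the arc $v_iu_{i'}$ as $b(i)=i'$. Then the Hamiltonian paths correspond to the pairs $a,b\in\sym_m$ for which $ba$ is an $m$-cycle.
\end{itemize}

\emph{Ties.} We couple arcs by a directed version of the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. To \emph{tie} arcs $uu'$ and $vv'$, delete them, and add new vertices $p,q,r$ with arcs
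\[
 pq,\ qp,\ qr,\ rq,\qquad up,\ ru',\qquad vr,\ pv' .
\]
A Hamiltonian cycle must visit $q$, so it contains exactly one of the paths $upqru'$ and $vrqpv'$. Thus the new Hamiltonian cycles correspond to the old ones that use exactly one of the two arcs. The arcs $ru'$ and $pv'$ take over the names of $uu'$ and $vv'$, and can be tied again.

To enforce that using an arc $e$ \emph{implies} using an arc $f$, add a choice with arcs $h_1,h_2$ and a choice with arcs $g_1,g_2,g_3$. Tie $e$ to $h_1$, $h_1$ to $g_1$, and $g_2$ to $f$. Then $g_1$ is used exactly when $e$ is, and $g_2$ exactly when $f$ is not. The only combination excluded is that $e$ is used and $f$ is not.

\emph{The graph.} We use the following components and implications.
\begin{itemize}
\item Each bit of $x$ has a choice with two arcs, one for each value.
\item Each wire $e$ has $m$ links, one for each pair $(a^j_e,b^j_e)$. Each arc of a link implies the bit values that spell the corresponding entry of the permutation.
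\item Each constraint $C$ has a choice with the arcs $e_{C,\chi}$. The arc $e_{C,\chi}$ implies all bit values in $\chi$.
\end{itemize}
We omit the choices of bits that occur in no implication. At most one arc of each choice stays untied, so no parallel arcs remain. The links force the chosen bits to describe a member of $\cX$, and they allow every member. This gives the stated correspondence. As scopes have $O(\log K)$ bits, there are $K^{O(1)}$ vertices.

\emph{Pathwidth.} Build the graph block by block, and order the components by their time of creation. Create the choice of a bit, and the vertices of a link, when they are first needed. At the start of a block, create the link arcs for the at most four elements of $P$ that belong to it. Then create the choices of its constraints, in order. Create the arcs of links and constraints one at a time, and add all implications of an arc before passing to the next.

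Take one bag for each step. Keep a vertex in the bags from its creation until the last step that gives it a new arc. This is a path decomposition. A bag contains only the following vertices.
\begin{itemize}
\item The current ends of the arcs of $O(K)$ bits, namely the live bits and the permutation bits of the current block.
\item The vertices of the links of at most $2(t+1)$ wires. There are $O(tm^2)=O(K)$ of these.
\item $O(1)$ further vertices: the first entry, the latest exit, and those involved in the current arc and implication.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham} for directed graphs]
Let $G$ be the graph of Lemma~\ref{lem:graph}. For each $x$, fix a Hamiltonian cycle $F_x$ that represents it. For each $y$, obtain $G_y$ from $G$ by deleting $e_{C,\chi}$ whenever $(x,y)$ violates $C$ for some $x$ that agrees with $\chi$. Every pair violates a constraint, so $G_y$ has no Hamiltonian cycle.

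Take a monotone real circuit for $HAM_G$, and let $f_v$ be the function computed at node $v$. Reverse all arcs of the circuit, and put
\[
 \alpha_v(x)=-f_v(F_x),\qquad \beta_v(y)=-f_v(G_y).
\]
The output is always active. By monotonicity, an active gate has an active child. Constants are never active. An active variable is an arc of $F_x$ that is missing from $G_y$, so it is an arc $e_{C,\chi}$ with $C$ violated. Thus the circuit is a dag for $\Sigma_2$, and it has $2^{\Omega(K\log K)}$ gates by Lemma~\ref{lem:final}.

Given $k$, take the largest $m$ for which the pathwidth bound of Lemma~\ref{lem:graph} is at most $k$. Then $K=\Theta(k)$, and the theorem follows.
\end{proof}

\subsection{Undirected graphs}

As in~\cite{KN}, we use the standard reduction. Obtain $\bar G$ from $G$ by replacing each vertex $v$ with a path $v^-v^0v^+$, and each arc $uv$ with the edge $u^+v^-$. This triples the number of vertices and the size of each bag.

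The Hamiltonian cycles of $\bar G$ use all edges of the new paths, and they correspond to the directed Hamiltonian cycles of $G$. Fixing the variables of these edges to $1$ therefore turns a circuit for $HAM_{\bar G}$ into one for $HAM_G$. Applying the directed case with $\lfloor(k-2)/3\rfloor$ in place of $k$ completes the proof of Theorem~\ref{thm:ham}. Theorems~\ref{thm:dtsp} and~\ref{thm:tsp} follow by Proposition~\ref{prop:approx}.

\section{Conclusion}\label{sec:con}

On graphs of pathwidth $k$ and polynomial size, the worst-case monotone complexity of TSP is $2^{\Theta(k\log k)}$, whichever monotone gates are added to $\min$ and $+$ and whichever approximation factor is allowed. We have not determined the constant in the exponent, and Lemma~\ref{lem:encode} loses a constant factor there. It would be interesting to know whether approximation or richer gates can lower that constant.

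For directed spanning trees, large approximation factors make the problem easy. We do not know whether computing the exact optimum needs $2^{\Omega(k\log k)}$ gates when $\min$, $\max$ and $+$ are all available.

\end{document}
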